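\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}{\partial\Omega}

\begin{document}

\title[]{A Dimension-Free weak type inequality\\ for subharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hermite-Hadamard, subharmonicity, Carleson measure, mean convexity, torsion function}
\subjclass[2020]{31B05, 31B15, 35B50, 42B37, 52A40.}

\begin{abstract}
Let $\Omega \subset \R^n$ be a bounded convex, or smooth and mean convex, domain and let $f \geq 0$ be subharmonic. We prove that the set $\{f \geq t\}$ can be enclosed by a hypersurface of area at most
$$ \frac{C}{t} \int_{\bd} f \, d\sigma,$$
where $C$ depends neither on the domain nor on the dimension. Dimension-free forms of the inequalities of Carleson, Gabriel and Carleman follow. We also show that two questions of Lu and Steinerberger on the Hermite-Hadamard inequality, which have negative answers in $L^1$, have positive answers in $L^p$ for all $p>1$. For one we find the optimal constant, and for the other its order in $n$ and $p$.
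\end{abstract}
\maketitle

\section{Introduction and results}
\subsection{Introduction.} The average of a convex function over an interval does not exceed its average over the two endpoints. This is the Hermite-Hadamard inequality. For a bounded convex domain $\Omega \subset \R^n$ and a subharmonic function $f \geq 0$, two analogues have been studied, starting with work of Steinerberger \cite{stein}:
\begin{equation}\label{hh1}
\frac{1}{|\Omega|} \int_{\Omega} f \, dx \leq \frac{c_n}{|\bd|} \int_{\bd} f \, d\sigma
\end{equation}
and
\begin{equation}\label{hh2}
\int_{\Omega} f \, dx \leq c_n^* |\Omega|^{1/n} \int_{\bd} f \, d\sigma.
\end{equation}
Lu \& Steinerberger \cite{lu} proved $c_n^* \leq \sqrt{2}/\pi$. They asked whether $c_n$ is bounded as well, and whether $c_n^*$ decays with the dimension. Neither is the case. Beck et al.\ \cite{beck} showed $n-1 \leq c_n \lesssim n^{3/2}$, Larson \cite{larson} proved $c_n = n$, and thin ellipsoids keep $c_n^*$ away from $0$ \cite{beck, lu}. The extremal domains for \eqref{hh2} are studied in \cite{berg, burdzy, hoskins, planar}.

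These inequalities belong to an older family in which the boundary integral of a subharmonic function controls its integral against a measure in the interior. Gabriel \cite{gabriel} and Reuter \cite{reuter} considered circles and spheres inside a convex domain (see also \cite{aldred}). Carleman \cite{carleman} and Hang, Wang \& Yan \cite{hwy1, hwy2} obtained isoperimetric inequalities for conformal metrics in this way. In a fixed domain the general tool is the nontangential maximal function, which leads to the embedding theorem of Carleson \cite{carleson}; see Dahlberg \cite{dahlberg} for Lipschitz domains. The resulting constants depend on the shape of the domain, and the weak type norm of this maximal function grows exponentially with $n$ even in a half-space (Example 3). The main result of this paper is a substitute for it which has neither defect.

Throughout, $n \geq 2$, $\omega_n$ is the volume of the unit ball, $p' = p/(p-1)$, and $c, C>0$ are universal constants whose values may change. Domains are bounded, and subharmonic functions are assumed to be continuous on $\overline{\Omega}$. A domain is \emph{mean convex} if its boundary is smooth and has nonnegative mean curvature.

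\subsection{A weak type inequality.} We measure a compact set $E \subset \R^n$ by the least area needed to enclose it,
$$ P(E) = \inf \left\{ |\partial V| : V \supset E \text{ is bounded, open and smooth} \right\}.$$

\begin{theorem}\label{weak}
There is a universal constant $C$ with the following property. If $\Omega \subset \R^n$ is convex or mean convex and $f \geq 0$ is subharmonic, then, for all $t>0$,
$$ P\left( \left\{ x \in \overline{\Omega} : f(x) \geq t \right\} \right) \leq \frac{C}{t} \int_{\bd} f \, d\sigma.$$
\end{theorem}

Constant functions show that this is sharp, up to the value of $C$, in every convex domain. For a single smooth domain, with $C$ depending on the domain, the inequality is a classical consequence of the maximal theorem. The closest earlier results known to us are the weak type estimates of Sj\"ogren \cite{sjogren} and the covering theorems of Ess\'en \& Jackson \cite{essen}, both in a fixed dimension. The uniformity in Theorem \ref{weak} yields a dimension-free embedding theorem.

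\begin{corollary}
Let $\Omega$ and $f$ be as in Theorem \ref{weak} and let $1<p<\infty$. If $\mu$ is a Borel measure on $\overline{\Omega}$ with $\mu(V) \leq |\partial V|$ for all bounded smooth open $V \subset \R^n$, then
\begin{equation}\label{carleson}
\int f^p \, d\mu \leq C p' \int_{\bd} f^p \, d\sigma.
\end{equation}
In particular, for every convex body $K \subset \overline{\Omega}$,
\begin{equation}\label{gabriel}
\int_{\partial K} f^p \, d\sigma \leq C p' \int_{\bd} f^p \, d\sigma,
\end{equation}
and
\begin{equation}\label{carleman}
n \omega_n^{1/n} \left( \int_{\Omega} f^{\frac{pn}{n-1}} \, dx \right)^{\frac{n-1}{n}} \leq C p' \int_{\bd} f^p \, d\sigma.
\end{equation}
\end{corollary}

Inequality \eqref{gabriel} is a Gabriel inequality for arbitrary nested convex hypersurfaces. The order of its constant is optimal, and it fails for $p=1$ (Example 3). Inequality \eqref{carleman} is a Carleman inequality in all dimensions. For $n \geq 3$ and $p = 2(n-1)/(n-2)$ it says that \emph{every conformal metric $f^{4/(n-2)} dx^2$ of nonpositive scalar curvature on a mean convex domain satisfies the Euclidean isoperimetric inequality between its volume and its boundary area, up to a universal factor}. The sharp inequality for the ball is proved in \cite{hwy1}, and \cite{hwy2} treats other domains with a constant depending on the domain. Our value of $C$ is very large and we do not know the best one.

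\subsection{Two Hermite-Hadamard inequalities.} We return to the two questions from \cite{lu}. Since $n \omega_n^{1/n} \geq \sqrt{2 \pi n}$, inequality \eqref{carleman} shows that the constant in \eqref{hh2} does decay once $f$ is replaced by $f^p$. A direct argument gives an explicit constant and identifies the transition between $p=1$ and $p>1$.

\begin{theorem}\label{decay}
Let $\Omega \subset \R^n$ be convex or mean convex, let $f \geq 0$ be subharmonic and let $1<p<\infty$. Then
$$ \int_{\Omega} f^p \, dx \leq \frac{1+\sqrt{p'}}{n \omega_n^{1/n}} \, |\Omega|^{1/n} \int_{\bd} f^p \, d\sigma.$$
Moreover, for $1 \leq p < \infty$, the least constant $c^*_{n,p}$ that can stand in front of $|\Omega|^{1/n}$ for all convex domains satisfies
$$ \frac{c}{\sqrt{1+n(1-1/p)}} \leq c^*_{n,p} \leq \frac{C}{\sqrt{1+n(1-1/p)}}.$$
\end{theorem}

Inequality \eqref{hh1} also becomes dimension-free for $p>1$, and here we can give the exact answer. Let $f^*:(0,1) \to \R$ be the nonincreasing function that has the same distribution as $f|_{\bd}$ has under the probability measure $\sigma/|\bd|$.

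\begin{theorem}\label{sharp}
Let $\Omega \subset \R^n$ be convex and let $f$ be subharmonic, of any sign. Then
\begin{equation}\label{rearr}
\frac{1}{|\Omega|} \int_{\Omega} f \, dx \leq \int_0^1 f^*(s) \, k_n(s) \, ds, \qquad k_n(s) = n \left( 1 - s^{\frac{1}{n-1}} \right).
\end{equation}
Consequently, for $1<p<\infty$,
\begin{equation}\label{lp}
\frac{1}{|\Omega|} \int_{\Omega} f \, dx \leq n \left( \frac{\Gamma(n) \Gamma(p'+1)}{\Gamma(n+p')} \right)^{\frac{1}{p'}} \left( \frac{1}{|\bd|} \int_{\bd} |f|^p \, d\sigma \right)^{\frac1p}.
\end{equation}
The constant is optimal for all $n$ and $p$. It is at most $\Gamma(p'+1)^{1/p'}$ and tends to this number as $n \to \infty$.
\end{theorem}

Thus the average of a subharmonic function over a convex body is at most $\sqrt{2}$ times its root mean square over the boundary, and no smaller number works in all dimensions. Larson's inequality corresponds to the bound $k_n \leq n$.

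\subsection{Two gradient estimates.} Theorems \ref{weak} and \ref{sharp} come from estimates for
\begin{align*}
-\Delta u &= \rho \qquad \text{in } \Omega,\\
u &= 0 \qquad \text{on } \bd,
\end{align*}
where $\Omega$ is smooth and $\rho \geq 0$ is bounded. We write $u = G\rho$ and recall that $u \in C^1(\overline{\Omega})$. Let $\nu$ be the inner unit normal and let $\delta(x) = \operatorname{dist}(x, \bd)$. The first estimate concerns the slope $u/\delta$, which extends $\partial u/\partial \nu$ to the interior.

\begin{theorem}\label{poisson}
Let $\Omega \subset \R^n$ be mean convex, $u = G\rho$ and $t>0$. If $E \subset \Omega$ is compact and $u \geq t \delta$ on $E$, then
$$ P(E) \leq \frac{C}{t} \int_{\Omega} \rho \, dx.$$
\end{theorem}

The second concerns the torsion function. The estimates in \cite{beck, larson, lu} bound the maximum of its gradient; we bound the whole distribution on the boundary.

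\begin{theorem}\label{torsion}
Let $\Omega \subset \R^n$ be smooth and convex and let $u = G1$. For $0 \leq t \leq n$,
$$ \int_{\bd} \left( \frac{\partial u}{\partial \nu} - t \frac{|\Omega|}{|\bd|} \right)_+ d\sigma \leq \left( 1 - \frac{t}{n} \right)^n |\Omega|.$$
\end{theorem}

In other words, $\partial u/\partial \nu$ obeys the inequality that Berwald \cite{berwald} found for concave functions of $n-1$ variables. As in \cite{lu} and in earlier work of Niculescu \& Persson \cite{nicu}, the link with subharmonic functions is Green's identity. Applied to $u = G\rho$ and to the harmonic function with the same boundary values as $f$, it gives
\begin{equation}\label{green}
\int_{\Omega} f \rho \, dx \leq \int_{\bd} f \, \frac{\partial u}{\partial \nu} \, d\sigma.
\end{equation}
We take $\rho = 1$ for Theorem \ref{sharp}, and a density carried by $\{f > t\}$ for Theorem \ref{weak}.

\section{Some Lemmata}

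In this section $\Omega$ is mean convex. The first three lemmata are standard. The geometry of $\Omega$ enters the proof of Theorem \ref{poisson} only through Lemma \ref{dist}. Differential inequalities are meant in the sense of distributions.

\begin{lemma}[see e.g.~\cite{lewis}]\label{dist}
The distance $\delta$ is superharmonic in $\Omega$. Hence, if $w$ is nondecreasing, $C^1$ and piecewise $C^2$, then $\Delta (w(\delta)) \leq w''(\delta)$.
\end{lemma}

The second statement follows by testing the first with $w'(\delta) \zeta$, where $\zeta \geq 0$, and using that $|\nabla \delta| = 1$ almost everywhere.

\begin{lemma}[Comparison of masses]\label{mass}
Let $W \in H_0^1(\Omega)$, $a \in L^1(\Omega)$ and $b \in L^1_{\mathrm{loc}}(\Omega)$ be nonnegative, with $-\Delta W \leq a - b$. Then $\int_\Omega b \leq \int_\Omega a$.
\end{lemma}

\begin{proof}
The function $\zeta_k = \min(k\delta, 1)$ is superharmonic, so $\int \nabla W \cdot \nabla \zeta_k \geq 0$. Testing the hypothesis with $(\zeta_k - s)_+$ and letting $s \downarrow 0$ gives $\int b \zeta_k \leq \int a$. Let $k \to \infty$.
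\end{proof}

For $\ell>0$, let $K_\ell$ be the kernel of $(1 - 16 \ell^2 \Delta)^{-1}$ on all of $\R^n$. It is a mixture of Gaussians, hence a positive probability density.

\begin{lemma}[Smoothing]\label{smooth}
Let $v:\R^n \to [0,1]$ be Lipschitz with compact support and let $\psi = K_\ell * v^2$. Then $\psi$ is Lipschitz and $C^2$, tends to $0$ at infinity, and
$$ 0 \leq \psi \leq 1, \quad \int \psi = \int v^2, \quad \int |\nabla \psi| \leq \int |\nabla v^2|, \quad \int \frac{|\nabla \psi|^2}{\psi} \leq 4 \int |\nabla v|^2.$$
\end{lemma}

Indeed, $\nabla \psi = 2 K_\ell * (v \nabla v)$, and Cauchy-Schwarz gives $|\nabla \psi|^2 \leq 4 \psi \, K_\ell * |\nabla v|^2$. Note that $\psi>0$ unless $v \equiv 0$, in which case we read $|\nabla \psi|^2/\psi$ as $0$.

The next lemma is a variant of Kato's inequality. It replaces the indicator function of $\{u \geq \delta\}$ by a function of controlled energy.

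\begin{lemma}\label{energy}
Let $u = G\rho$ and $\Theta = \min\left(1, (2u/\delta - 1)_+\right)$. Then
$$ \int_{\Omega} \delta \, |\nabla \Theta|^2 \leq 2 \int_{\Omega} \rho.$$
\end{lemma}

\begin{proof}
Write $\phi = u/\delta$ and $\theta(s) = \min(1, (2s-1)_+)$, so that $\Theta = \theta(\phi)$. Put
$$ F(s) = \int_0^s \theta, \qquad Q(s) = s \theta(s) - F(s) \geq 0, \qquad W = \delta F(\phi).$$
Then $0 \leq W \leq u$, and $\nabla W = \Theta \nabla u - Q(\phi) \nabla \delta$ is bounded, so $W \in H_0^1(\Omega)$. Since $\nabla (Q(\phi)) = \phi \nabla \Theta$, every test function $\zeta \geq 0$ satisfies
$$ \int \nabla W \cdot \nabla \zeta = \int \nabla u \cdot \nabla (\Theta \zeta) - \int \nabla \delta \cdot \nabla (Q(\phi) \zeta) - \int \zeta \, \nabla \Theta \cdot (\nabla u - \phi \nabla \delta).$$
The first integral on the right is at most $\int \rho \zeta$, and the second is nonnegative by Lemma \ref{dist}. In the third, $\nabla u - \phi \nabla \delta = \delta \nabla \phi$ and $\nabla \Theta \cdot \nabla \phi = |\nabla \Theta|^2/2$. Thus $-\Delta W \leq \rho - \delta |\nabla \Theta|^2/2$, and Lemma \ref{mass} applies.
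\end{proof}

The last lemma takes the place of pointwise estimates for the Green function. It bounds the potential of a source at distance about $\ell$ from the boundary by a convolution, up to the potential of an error with controlled mass.

\begin{lemma}[One scale]\label{scale}
For each $\alpha>0$ there is a constant $A$, depending only on $\alpha$, such that the following holds. Let $v$ and $\psi$ be as in Lemma \ref{smooth}, with $v$ supported in $\{x \in \Omega: \ell/2 \leq \delta(x) \leq 2\ell\}$. Then there is a bounded $b \geq 0$ such that
$$ G\left( \frac{v^2}{\ell} \right) \leq A \min(\delta, \ell) \, \psi + Gb \qquad \text{and} \qquad \int_\Omega b \leq \frac{1}{2\ell} \int v^2 + 64 \alpha \ell \int |\nabla v|^2.$$
\end{lemma}

\begin{proof}
We may assume $v \not\equiv 0$. Let $g = v^2/\ell$ and $\kappa = (4\ell)^{-2}$, and let $z, \zeta \in H_0^1(\Omega)$ solve
$$ (\kappa - \Delta) z = g, \qquad (\kappa - \Delta) \zeta = \kappa.$$
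Then $z \geq 0$ and $Gg = z + G(\kappa z)$. By Lemma \ref{dist}, $1 - e^{-\sqrt{\kappa} \delta}$ is a supersolution of the second equation. Therefore $\zeta \leq \sqrt{\kappa} \, \delta \leq 1/2$ on the support of $g$, and
\begin{equation}\label{killed}
\int \kappa z = \int g \zeta \leq \frac{1}{2\ell} \int v^2.
\end{equation}

To bound $z$, we use that $r = 16 \ell \psi$ solves $(\kappa - \Delta) r = g$ in $\R^n$. We multiply it by a function of $\delta$ that vanishes on the boundary. Let
$$ w(s) = \alpha \log \left( 1 + \Lambda (1 - e^{-s/\ell}) \right), \qquad \Lambda = \frac{e^{1/\alpha} - 1}{1 - e^{-1/2}}.$$
This function is increasing, $w(0) = 0$, $w(\ell/2) = 1$ and $w(s) \leq \alpha \Lambda \min(s/\ell, 1)$. Since $e^{w/\alpha}$ is concave, we also have $-w'' \geq (w')^2/\alpha$. Lemma \ref{dist} now gives
\begin{align*}
(\kappa - \Delta) (r \, w(\delta)) &\geq w(\delta) g - 2 w'(\delta) |\nabla r| + \frac{r}{\alpha} w'(\delta)^2 \\
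&\geq g - b_1, \qquad \text{where } b_1 = \alpha \frac{|\nabla r|^2}{r}.
\end{align*}
As $(\kappa - \Delta) G b_1 \geq b_1$, the maximum principle yields $z \leq r \, w(\delta) + G b_1$. This proves the pointwise bound with $A = 16 \alpha \Lambda$ and $b = \kappa z + b_1$. The bound on $\int b$ follows from \eqref{killed} and Lemma \ref{smooth}.
\end{proof}

\section{Proofs}

We start with Theorem \ref{poisson}. The aim is to construct a function $\Phi$ with $\Phi \geq 1$ on $E$ and $\int |\nabla \Phi| \leq C \int \rho$. The function $\Theta$ from Lemma \ref{energy} comes close, because
$$ |\nabla \Theta^2| \leq \delta |\nabla \Theta|^2 + \frac{\Theta^2}{\delta},$$
but the last term need not be integrable. We therefore cut $\Theta$ into dyadic layers and work from the interior towards the boundary. Each layer is smoothed, and whatever the earlier layers already cover is discarded. This is a stopping time argument in the tradition of Carleson \cite{carleson} and Varopoulos \cite{varopoulos}, with convolutions in the role of cubes.

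\begin{proof}[Proof of Theorem \ref{poisson}]
We may take $t=1$. Let $R = \int_\Omega \rho$ and let $\Theta$ be as in Lemma \ref{energy}. Then $\Theta = 1$ on $E$, and $u > \delta/2$ wherever $\Theta>0$.

\smallskip
\emph{Step 1: the construction.} For $j \geq 0$ let $\ell_j = 2^{-j} \max_\Omega \delta$. Put
$$ \chi_j = \cos \left( \frac{\pi}{2} \log_2 \frac{\delta}{\ell_j} \right) \qquad \text{on } \{x \in \Omega: \ell_j/2 \leq \delta(x) \leq 2 \ell_j\}$$
and $\chi_j = 0$ elsewhere in $\R^n$. Quantities with index $-1$ are zero. In $\Omega$ we have
\begin{equation}\label{partition}
\sum_{j \geq 0} \chi_j^2 = 1, \qquad |\nabla \chi_j|^2 \leq \frac{25}{\ell_j^2} \left( \chi_{j-1}^2 + \chi_{j+1}^2 \right).
\end{equation}
Let $\varepsilon = 1/24$ and define recursively
$$ \Psi_j = \sum_{i<j} \psi_i, \qquad \eta_j = (1 - \varepsilon \Psi_j)_+, \qquad v_j = \Theta \chi_j \eta_j, \qquad \psi_j = K_{\ell_j} * v_j^2.$$
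Each $v_j$ satisfies the assumptions of Lemma \ref{scale} with $\ell = \ell_j$. We keep track of
$$ m_j = \frac{1}{\ell_j} \int v_j^2, \qquad e_j = \ell_j \int |\nabla v_j|^2, \qquad M_J = \sum_{j \leq J} m_j, \qquad S_J = \sum_{j \leq J} e_j.$$

\smallskip
\emph{Step 2: the energies.} By the product rule,
\begin{equation}\label{three}
e_j \leq 3 \ell_j \int \chi_j^2 |\nabla \Theta|^2 + 3 \ell_j \int \Theta^2 \eta_j^2 |\nabla \chi_j|^2 + 3 \ell_j \int |\nabla \eta_j|^2.
\end{equation}
We sum over $j \leq J$. Since $\ell_j \leq 2\delta$ on the support of $\chi_j$, Lemma \ref{energy} shows that the first terms add up to at most $12 R$.

For the second term, $\eta_j \leq \eta_{j-1}$ (if $j \geq 1$) and $\eta_j \leq \eta_{j+1} + \varepsilon \psi_j$ imply
$$ \Theta \eta_j \chi_{j-1} \leq v_{j-1}, \qquad \Theta \eta_j \chi_{j+1} \leq v_{j+1} + \varepsilon \psi_j.$$
By \eqref{partition} and $\int \psi_j^2 \leq \int v_j^2$, this term is at most
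$$ \frac{75}{\ell_j} \int \left( v_{j-1}^2 + 2 v_{j+1}^2 + 2 \varepsilon^2 \psi_j^2 \right) \leq 75 \left( 2 m_{j-1} + m_{j+1} + m_j \right).$$
These add up to at most $300 M_{J+1}$.

For the third term, $\nabla \eta_j$ vanishes almost everywhere on $\{\varepsilon \Psi_j \geq 1\}$. Elsewhere, by Cauchy-Schwarz,
$$ |\nabla \eta_j|^2 \leq \varepsilon^2 \Psi_j \sum_{i<j} \frac{|\nabla \psi_i|^2}{\psi_i} \leq \varepsilon \sum_{i<j} \frac{|\nabla \psi_i|^2}{\psi_i}.$$
By Lemma \ref{smooth}, the third term in \eqref{three} is at most $12 \varepsilon \sum_{i<j} 2^{i-j} e_i$. These add up to at most $12 \varepsilon S_J = S_J/2$. Altogether,
\begin{equation}\label{SJ}
S_J \leq 24 R + 600 M_{J+1}.
\end{equation}

\smallskip
\emph{Step 3: the masses.} Fix $\alpha$ by $64 \alpha = 1/2400$, so that the constant $A$ in Lemma \ref{scale} is universal. Let $g = \sum_{j \leq J} v_j^2/\ell_j$. Applying that lemma to each $v_j$ and adding, we find a bounded $b \geq 0$ with
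$$ Gg \leq A \sum_{j \leq J} \min(\delta, \ell_j) \psi_j + Gb, \qquad \int b \leq \frac{M_J}{2} + \frac{S_J}{2400}.$$
Consider a point at which $g>0$. There $v_k>0$ for some $k$, which forces
$$ \Psi_k < 24, \qquad \ell_k < 2\delta, \qquad \delta < 2u.$$
Since $\psi_j \leq 1$, we have at this point
$$ \sum_{j \leq J} \min(\delta, \ell_j) \psi_j \leq \delta \Psi_k + \sum_{j \geq k} \ell_j \leq 28 \delta \leq 56 u.$$
The continuous function $W = G(56 A \rho + b - g)$ is therefore nonnegative on the support of $g$. It is superharmonic in the rest of $\Omega$ and vanishes on $\bd$, so $W \geq 0$ everywhere. Lemma \ref{mass} gives
$$ M_J = \int g \leq 56 A R + \frac{M_J}{2} + \frac{S_J}{2400}.$$
Inserting \eqref{SJ} and $M_{J+1} = M_J + m_{J+1}$, we arrive at
$$ M_J \leq (224 A + 1) R + m_{J+1}.$$
Since $\Omega$ is smooth, the numbers $m_j \leq \ell_j^{-1} |\{x \in \Omega: \delta(x) \leq 2 \ell_j\}|$ are bounded. The last inequality thus shows that $\sum m_j$ converges. In particular $m_{J+1} \to 0$, and letting $J \to \infty$ here and in \eqref{SJ} proves
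\begin{equation}\label{total}
\sum_{j \geq 0} (m_j + e_j) \leq C R.
\end{equation}

\smallskip
\emph{Step 4: the enclosing surface.} Choose $J$ with $\ell_J \leq \min_E \delta$ and set
$$ \Phi = \sum_{j \leq J} \left( v_j^2 + 2 \varepsilon \psi_j \right) \qquad \text{on } \R^n.$$
On $E$ we have $\Theta = 1$ and $\sum_{j \leq J} \chi_j^2 = 1$. Since $\eta_j^2 \geq 1 - 2 \varepsilon \Psi_{J+1}$ for $j \leq J$, it follows that $\Phi \geq 1$ on $E$. Moreover, $\int |\nabla \psi_j| \leq \int |\nabla v_j^2| \leq m_j + e_j$, so \eqref{total} gives $\int |\nabla \Phi| \leq CR$. A suitable mollification $\widetilde{\Phi}$ satisfies the same bound, exceeds $1/2$ on $E$ and tends to $0$ at infinity. By the coarea formula and Sard's theorem, it has a regular value $s \in (0, 1/2)$ for which $V = \{\widetilde{\Phi} > s\}$ satisfies $|\partial V| \leq 2CR$.
\end{proof}

It suffices to prove Theorem \ref{weak}, the first inequality of Theorem \ref{decay}, and \eqref{rearr} for smooth domains. Indeed, let $\Omega$ be convex with $0 \in \Omega$. For $\lambda<1$, the functions $f(\lambda x)$ are subharmonic near $\overline{\Omega}$, and they converge to $f$ uniformly on $\overline{\Omega}$ as $\lambda \to 1$. For fixed $\lambda$, apply the smooth case to smooth convex domains that contain $\overline{\Omega}$ and converge to it. Their surface measures converge weakly, so the boundary integrals converge, and the rearrangements converge boundedly almost everywhere. Finally, let $\lambda \to 1$. For Theorem \ref{weak} we use here that, given $t'<t$, the set $\{f \geq t\}$ lies in $\{x: f(\lambda x) \geq t'\}$ for $\lambda$ close to $1$.

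\begin{proof}[Proof of Theorem \ref{weak}]
Let $U = \{x \in \Omega: f(x) > t\}$ and let $E \subset U$ be compact. For large $L$, let $u \in H_0^1(\Omega)$ solve
$$ -\Delta u = \rho, \qquad \rho = L \, 1_U \, (\delta - u).$$
Lemma \ref{dist} and the maximum principle for $-\Delta + L 1_U$ give $0 \leq u \leq \delta$. Hence $\rho$ is bounded and nonnegative, and $\partial u/\partial \nu \leq 1$. By \eqref{green},
$$ t \int_\Omega \rho \, dx \leq \int_\Omega f \rho \, dx \leq \int_{\bd} f \, d\sigma.$$
Choose $0<\tau \leq \frac14 \min_E \delta$ such that $B(x, \tau) \subset U$ for all $x \in E$. On such a ball $\delta \geq \frac34 \delta(x)$, and comparison gives $u \geq \frac34 \delta(x) (1 - z)$, where $\Delta z = Lz$ in the ball and $z = 1$ on its boundary. The value of $z$ at the center tends to $0$ as $L \to \infty$. Thus $u \geq \delta/2$ on $E$ for large $L$, and Theorem \ref{poisson} yields
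\begin{equation}\label{interior}
P(E) \leq \frac{C}{t} \int_{\bd} f \, d\sigma.
\end{equation}

Now let $E = \{x \in \overline{\Omega}: f(x) \geq t\}$ and $0<t'<t$. Let $T_s$ be the flow of a smooth, compactly supported vector field that equals $\nu$ on $\bd$. For small $s>0$, the set $T_s(E)$ is a compact subset of $\{x \in \Omega: f(x) > t'\}$, so \eqref{interior} applies to it with $t'$ in place of $t$. Since $P(E) \leq \operatorname{Lip}(T_s^{-1})^{n-1} P(T_s(E))$, the theorem follows on letting $s \to 0$ and $t' \to t$.
\end{proof}

\begin{proof}[Proof of the Corollary]
We have $\mu(E) \leq P(E)$ for compact $E$. Theorem \ref{weak}, applied to the subharmonic function $(f - t/2)_+$, gives
$$ \mu(\{f \geq t\}) \leq \frac{2C}{t} \int_{\bd} (f - t/2)_+ \, d\sigma.$$
Multiplying by $p t^{p-1}$ and integrating in $t$, we get
$$ \int f^p \, d\mu \leq \frac{2^p C}{p-1} \int_{\bd} f^p \, d\sigma.$$
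This is \eqref{carleson} for $p \leq 2$. For $p>2$, apply the case $p=2$ to $f^{p/2}$.

For \eqref{gabriel}, let $V$ be bounded, open and smooth. An outer normal ray of $K$ issuing from a point of $\partial K \cap V$ meets $\partial V$. Hence the image of $\partial V$ under the nearest point projection onto $K$ contains $\partial K \cap V$. This projection is $1$-Lipschitz, so $|\partial K \cap V| \leq |\partial V|$ and \eqref{carleson} applies.

For \eqref{carleman}, let $g \geq 0$ with $\|g\|_{L^n(\Omega)} = 1$. By H\"older's inequality and the isoperimetric inequality, $\mu = n \omega_n^{1/n} g \, dx$ satisfies $\mu(V) \leq |\partial V|$. Take the supremum of \eqref{carleson} over all such $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{decay}]
We may replace $f$ by a harmonic function whose boundary values are smooth and slightly larger than those of $f$. Then $g = f^p$ is smooth and positive on $\overline{\Omega}$, and $\Delta g = |\nabla g|^2/(q^2 g)$ with $q = \sqrt{p'}$. Put
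$$ h = \frac{n \omega_n^{1/n}}{|\Omega|^{1/n}}, \qquad \lambda = \frac{h}{1+q}, \qquad a = \lambda \left( 1 + \frac{2}{q} \right), \qquad \chi = 1 - e^{-a\delta},$$
and
$$ X = \int_\Omega (1 - \chi) g, \qquad Y = \int_\Omega \chi g, \qquad I = \int_\Omega \chi \frac{|\nabla g|^2}{g}.$$
The function $\chi$ is smooth near $\bd$, with $\chi = 0$ and $\partial \chi/\partial \nu = a$ on $\bd$. Lemma \ref{dist} gives $-\Delta \chi \geq a^2 (1 - \chi)$. Green's identity therefore shows
\begin{equation}\label{XI}
a \int_{\bd} g \, d\sigma \geq a^2 X + \frac{I}{q^2}.
\end{equation}
Every smooth open $V \subset \Omega$ satisfies $|\partial V| \geq h |V|$. By the coarea formula, $h \int \varphi \leq \int |\nabla \varphi|$ for all Lipschitz $\varphi \geq 0$ vanishing on $\bd$. With $\varphi = \chi g$ we obtain
$$ h Y \leq a X + \sqrt{YI} \leq a X + \frac{q\lambda}{2} Y + \frac{I}{2 q \lambda}.$$
Since $h - q\lambda/2 = qa/2$, this says $I \geq q^2 a \lambda Y - 2 q a \lambda X$. Inserting this into \eqref{XI},
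$$ \int_{\bd} g \, d\sigma \geq \left( a - \frac{2\lambda}{q} \right) X + \lambda Y = \lambda \int_\Omega g \, dx,$$
which is the first claim. It implies $c^*_{n,p} \leq C \sqrt{p'/n}$. Since $f^p$ is subharmonic, the bound $c_n^* \leq \sqrt{2}/\pi$ from \cite{lu} also gives $c^*_{n,p} \leq \sqrt{2}/\pi$. Together these prove the upper bound on $c^*_{n,p}$. The lower bound is proved in Example 1.
\end{proof}

The last proof uses functions of $\delta$ for comparison, an idea that goes back to the method of interior parallels of Makai and P\'olya; see \cite{polya}.

\begin{proof}[Proof of Theorems \ref{torsion} and \ref{sharp}]
For $s>0$, split the torsion function as
$$ u = u_1 + u_2, \qquad u_1 = G 1_{\{\delta \leq s\}}, \qquad u_2 = G 1_{\{\delta > s\}}.$$
Let $w(0) = 0$ and $w'(\tau) = (s - \tau)_+$. Lemma \ref{dist} and the maximum principle give $u_1 \leq w(\delta)$, so $\partial u_1/\partial \nu \leq s$. As $\partial u_2/\partial \nu \geq 0$, it follows that
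$$ \int_{\bd} \left( \frac{\partial u}{\partial \nu} - s \right)_+ d\sigma \leq \int_{\bd} \frac{\partial u_2}{\partial \nu} \, d\sigma = |\{\delta > s\}|.$$
Since $\delta$ is concave, the Brunn-Minkowski inequality shows that $|\{\delta > s\}|^{1/n}$ is concave for $0 \leq s < \max \delta$. It lies below its tangent at $s=0$, which means
$$ |\{\delta > s\}| \leq |\Omega| \left( 1 - \frac{s |\bd|}{n |\Omega|} \right)_+^n.$$
This proves Theorem \ref{torsion}.

Next, let $\beta$ be the probability measure $|\Omega|^{-1} (\partial u/\partial \nu) \, d\sigma$. If $S \subset \bd$ has area $a |\bd|$, then Theorem \ref{torsion} with $t = k_n(a)$ gives
$$ \beta(S) \leq t a + \left( 1 - \frac{t}{n} \right)^n = n a - (n-1) a^{\frac{n}{n-1}} = \int_0^a k_n(s) \, ds.$$
Since $k_n$ has integral $1$, we may add a constant to $f$ in \eqref{rearr} and assume $f \geq 0$. Then, by \eqref{green},
$$ \frac{1}{|\Omega|} \int_\Omega f \, dx \leq \int_0^\infty \beta(\{f > \tau\}) \, d\tau \leq \int_0^\infty \int_{\{f^* > \tau\}} k_n \, ds \, d\tau = \int_0^1 f^* k_n \, ds.$$
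Inequality \eqref{lp} follows from H\"older's inequality and the Beta integral
$$ \int_0^1 k_n^{p'} \, ds = n^{p'} \frac{\Gamma(n) \Gamma(p'+1)}{\Gamma(n+p')}.$$
The ratio $n^{p'} \Gamma(n)/\Gamma(n+p')$ is at most $1$ by the log-convexity of $\Gamma$, and it tends to $1$ as $n \to \infty$. Optimality is proved in Example 2.
\end{proof}

\textbf{Example 1.} We prove the lower bound in Theorem \ref{decay}. A constant function on a ball gives $c^*_{n,p} \geq c/\sqrt{n}$, which suffices for $p \geq 2$. For $1 \leq p \leq 2$, let $b = 1 + n(p-1)$ and consider the harmonic function
$$ f(x', y) = \frac{1+y}{\left( |x'|^2 + (1+y)^2 \right)^{n/2}}, \qquad x' \in \R^{n-1}, \quad 0 \leq y \leq \frac1b.$$
Let $Z = \int f(x', 0)^p \, dx'$. By scaling, the integral of $f^p$ over the hyperplane at height $y$ equals $(1+y)^{-(p-1)(n-1)} Z$, which lies between $Z/e$ and $Z$. If $\xi$ is a random vector with density $f(\cdot, 0)^p/Z$, then $|\xi|^2$ is distributed as a quotient $\chi^2_{n-1}/\chi^2_b$ of independent chi-squared variables. The inequalities of Markov and Chernoff give
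$$ \mathbb{P}\left(\chi^2_{n-1} > 4n\right) \leq \frac14, \qquad \mathbb{P}\left( \chi_b^2 < \frac{b}{16 e} \right) \leq 4^{-b} \leq \frac14,$$
so $|\xi| \leq 14 \sqrt{n/b}$ with probability at least $1/2$. Let $r_0 = 28 \sqrt{n/b} \geq 1$. Since $1+y \leq 2$, every cylinder $\Omega = \{|x'| < r\} \times (0, 1/b)$ with $r_0 \leq r \leq 2 r_0$ satisfies
$$ \int_\Omega f^p \, dx \geq \frac{Z}{2 e b}, \qquad |\Omega|^{1/n} = \left( \frac{\omega_{n-1} r^{n-1}}{b} \right)^{1/n} \leq \frac{C}{\sqrt{b}}.$$
The integral of $f^p$ over the whole slab is at most $Z$, so for some such $r$ its integral over the lateral boundary is at most $Z$. Then $\int_{\bd} f^p \, d\sigma \leq 3Z$, and we conclude that $c^*_{n,p} \geq c/\sqrt{b}$. This is the claim, because $b \leq 2(1+n(1-1/p))$.\\

\textbf{Example 2.} Theorem \ref{sharp} is sharp for thin double cones, which play the role of the thin simplices in \cite{larson}. Let
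$$ \Omega_\tau = \left\{ (x', y) \in \R^{n-1} \times \R : |y| < \tau (1 - |x'|) \right\}.$$
For a smooth function $g$ on $\R^{n-1}$, the function $f = g(x') + L y^2$ is subharmonic in all $\Omega_\tau$ if $L$ is large. Let $\xi$ be uniformly distributed in the unit ball of $\R^{n-1}$. As $\tau \to 0$, the distribution of $f$ on $\partial \Omega_\tau$ tends to that of $g(\xi)$, while
$$ \frac{1}{|\Omega_\tau|} \int_{\Omega_\tau} f \, dx \longrightarrow \mathbb{E} \left[ g(\xi) \, n (1 - |\xi|) \right].$$
Now let $\varphi$ be any continuous nonincreasing function on $[0,1]$, and let $g$ approximate $\varphi(|x'|^{n-1})$ uniformly on the unit ball. Since $|\xi|^{n-1}$ is uniform on $[0,1]$, the rearrangement $f^*$ approaches $\varphi$ and both sides of \eqref{rearr} approach $\int_0^1 \varphi \, k_n \, ds$. The choice $\varphi = k_n^{p'-1}$ shows that the constant in \eqref{lp} is optimal.\\

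\textbf{Example 3.} Two natural strengthenings of our results are false. First, in the unit disk, take $f(z) = \operatorname{Re} \, (1 + \tau - z)^{-1/p}$ with $p \geq 1$. As $\tau \downarrow 0$, the integral of $f^p$ over $[-1,1]$ is $(1+o(1)) \log(1/\tau)$, and its integral over the circle is
$$ \left( 2 \cos^p \frac{\pi}{2p} + o(1) \right) \log \frac{1}{\tau}.$$
With $K$ a half-disk, this shows that the factor $p'$ in \eqref{gabriel} has the right order and that there is no such inequality for $p=1$.

Second, there is no dimension-free weak type bound for the nontangential maximal function. The Poisson kernel
$$ \frac{2}{n \omega_n} \frac{y}{\left( |x'|^2 + y^2 \right)^{n/2}}$$
has boundary mass $1$. The cone $\{(z', y): |z' - x'| \leq y\}$ contains the point $(x'/2, |x'|/2)$, where the kernel equals $2^{n/2} |x'|^{1-n}/(n \omega_n)$. The weak type norm of the maximal function is therefore at least
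$$ \frac{2^{n/2} \omega_{n-1}}{n \omega_n} \geq c \, \frac{2^{n/2}}{\sqrt{n}}.$$

\end{document}
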